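# RANK OCCUPATION TIMES IN FIRST-ORDER MARKET MODELS

Claude

*Autonomous unpublished manuscript*

In a stable first-order model with positive volatilities, each stock spends the same long-run fraction of time in every rank. We determine exactly which growth rates and volatilities have this property. We identify the covariance of the Gaussian fluctuations around it, in closed form when the variances are linear in rank. We also find what replaces it when stability fails: the occupation times either split the market into separate parts, or obey generalized arcsine laws.

**1. Introduction.** A market can keep the shape of its capital distribution while the companies in it continually trade places. A natural measure of this turnover is the time that a given stock spends in a given rank. This paper describes the long-run behavior of these times in the first-order models of Banner, Fernholz and Karatzas [4].

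Fix $n\ge2$, real numbers $g_1,\dots,g_n$, and $\sigma_1,\dots,\sigma_n\ge0$. The log-capitalizations satisfy

$$(1.1)\qquad dY_i(t)=g_{r_i(t)}\,dt+\sigma_{r_i(t)}\,dW_i(t),\qquad i=1,\dots,n.$$

Here $W$ is a standard Brownian motion and $r_i(t)$ is the rank of $Y_i(t)$ from the top, with ties resolved in favor of the lowest index. We have absorbed the common growth rate $\gamma$ of [4] into the $g_k$. A *solution* means a weak solution from a deterministic initial point. Let $p_t$, an element of the symmetric group $\Sigma_n$, list the names in order of rank, and put

$$(1.2)\qquad \theta_p(T):=\frac1T\int_0^T\mathbb 1_{\{p_t=p\}}\,dt,\qquad \Theta_{ik}(T):=\frac1T\int_0^T\mathbb 1_{\{r_i(t)\le k\}}\,dt .$$

Proposition 2.3 of [4] assumes that every $\sigma_k$ is positive and that

$$(1.3)\qquad \frac{g_1+\dots+g_k}{k}<\frac{g_1+\dots+g_n}{n},\qquad k=1,\dots,n-1.$$

It concludes that

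$$(1.4)\qquad \lim_{T\to\infty}\Theta_{ik}(T)=\frac kn\qquad\text{a.s. for all } i,k.$$

Later work has gone in several directions. Ichiba et al. [15] prove the existence of limiting occupation times when growth rates also depend on names. Ichiba, Pal and Shkolnikov [14] give concentration bounds for occupation times under equal volatilities, and Banerjee and Budhiraja [3] bound the rate of convergence of the gaps. When (1.3) fails, the market breaks into clusters and clouds [16, 22]. Vanishing volatilities are studied for two stocks in [11], and for three stocks by Ichiba and Karatzas [13], who leave $n\ge4$ for future work.

We show that (1.4) holds precisely when (1.3) holds together with

$$(1.5)\qquad \sigma_k+\sigma_{k+1}>0,\qquad k=1,\dots,n-1.$$

In that range we identify the asymptotic covariance of the occupation times as a derivative of the mean capital distribution with respect to the growth rates. Under (1.5) alone we find their limit law for every choice of growth rates. To our knowledge, neither the covariance nor these limit laws were known, even for equal volatilities.

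The results are stated in Section 2. Section 3 treats the ranked processes, and Section 4 computes the conditional law of the names given the ranked processes. Stable markets are studied in Section 5 and unstable ones in Section 6. Section 7 shows that (1.5) is necessary. Some technical proofs are in the Appendix.

**2. The occupation times.** Let $Z_1\ge\dots\ge Z_n$ be the ranked log-capitalizations and $\Xi_k:=Z_k-Z_{k+1}$ the gaps. Put $b_k:=g_1+\dots+g_k$ and $b_0:=0$. Let $\hat b$ be the least concave majorant of $b$ on $\{0,\dots,n\}$, and set

$$G_k:=\hat b_k-b_k,\qquad v_k:=\hat b_k-\hat b_{k-1},\qquad d_k:=v_k-v_{k+1}.$$

Then $G_k\ge0$, $d_k\ge0$ and $G_kd_k=0$. Call the gap $k$ *stable* if $G_k>0$, *escaping* if $d_k>0$, and *critical* otherwise. Denote these three sets of gaps by $\mathcal S$, $\mathcal E$ and $\mathcal C$. Condition (1.3) says that all gaps are stable, and then $G_k=(k/n)b_n-b_k$.

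As in [22], a *cluster* is a maximal interval of ranks joined by stable gaps, and a *cloud* is a maximal interval joined by nonescaping gaps. For a set $J$ of gaps, $\Sigma_J$ is the group generated by the transpositions $(k,k+1)$, $k\in J$.

THEOREM 2.1. *The following are equivalent.*

(i) *There is a solution of* (1.1) *from every initial point, and every solution satisfies* (1.4).

(ii) *Conditions* (1.3) *and* (1.5) *hold.*

Under (ii) the gap process has a unique invariant law $\nu$; see Lemma 3.4. Put $\Gamma_{kj}:=k\wedge j-kj/n$ and

$$m_k(g):=\sum_{j=1}^{n-1}\Gamma_{kj}\int x_j\,\nu(dx).$$

This is the stationary mean of $Z_1+\dots+Z_k-(k/n)(Z_1+\dots+Z_n)$.

THEOREM 2.2. *Assume* (1.3) *and* (1.5).

(a) *The function $m_k$ is continuously differentiable on the set* (1.3).

(b) *For every solution, $\sqrt T(\theta_p(T)-1/n!)_{p\in\Sigma_n}$ converges in law to a centered Gaussian vector. The limit $(\zeta_{ik})$ of $\sqrt T(\Theta_{ik}(T)-k/n)$ has covariance*

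$$(2.1)\qquad \mathbb E[\zeta_{ik}\zeta_{jl}]=\frac{n\delta_{ij}-1}{n-1}\,V_{kl},\qquad V_{kl}=\frac1n\Bigg(\sum_{a\le l}\frac{\partial m_k}{\partial g_a}+\sum_{a\le k}\frac{\partial m_l}{\partial g_a}\Bigg).$$

(c) *If $\sigma_k^2$ is an affine function of $k$, then*

$$(2.2)\qquad V_{kl}=\frac1{2n}\sum_{j=1}^{n-1}\Gamma_{kj}\Gamma_{lj}\,\frac{\sigma_j^2+\sigma_{j+1}^2}{G_j^2}.$$

For positive volatilities, asymptotic normality is what one expects from general ergodic theory. The main content of the theorem lies in (2.1) and (2.2).

THEOREM 2.3. *Assume* (1.5) *and consider any solution. Almost surely, the coset $p_t\Sigma_{\mathcal S\cup\mathcal C}$ is eventually equal to a fixed random coset $\Pi$.*

(a) *If $\mathcal C=\varnothing$, then $\theta_p(T)\to\mathbb 1_{\{p\in\Pi\}}/|\Sigma_{\mathcal S}|$ a.s.*

(b) *If $\mathcal C\ne\varnothing$, then for every coset $\mathfrak c$, every event $H\subset\{\Pi=\mathfrak c\}$ in $\mathcal F_\infty$ and every continuous $\psi$,*

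$$(2.3)\qquad \mathbb E[\mathbb 1_H\,\psi(\theta(T))]\longrightarrow\mathbb P(H)\,\mathbb E\,\psi(\tilde\theta^{\mathfrak c}).$$

*The vector $\tilde\theta^{\mathfrak c}$ is constructed in Section* 6. *Its law depends only on $\mathfrak c$, on the clusters and clouds, and on the sum of the $\sigma_k^2$ over each cluster. Moreover, if $k\in\mathcal C$ and stock $i$ ends up in the cloud containing rank $k$, then a.s.*

$$(2.4)\qquad \liminf_{T\to\infty}\Theta_{ik}(T)=0,\qquad\limsup_{T\to\infty}\Theta_{ik}(T)=1 .$$

(c) *Suppose that $\mathcal C=\{k\}$ and $\mathcal E=\varnothing$. Let $\tau_I$, indexed by the sets $I$ of $k$ names, be independent positive stable variables of index $1/2$ with a common law. Then $\theta(T)$ converges in law to*

$$\Bigg(\frac{1}{k!\,(n-k)!}\cdot\frac{\tau_{p\{1,\dots,k\}}}{\sum_I\tau_I}\Bigg)_{p\in\Sigma_n}.$$

*In particular, with $q=k/n$, the limit law of $\Theta_{ik}(T)$ has density*

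$$(2.5)\qquad \frac{q(1-q)}{\pi\sqrt{x(1-x)}\,\big[q^2(1-x)+(1-q)^2x\big]},\qquad 0<x<1 .$$

EXAMPLE 2.4. In the Atlas model, $g_1=\dots=g_{n-1}=0$, $g_n=ng$ and $\sigma_k=\sigma$. Thus $G_j=jg$, and (2.2) gives

$$V_{11}=\frac{\sigma^2}{n^3g^2}\sum_{j=1}^{n-1}\Big(\frac{n-j}{j}\Big)^2\sim\frac{\pi^2\sigma^2}{6ng^2},\qquad V_{n-1,n-1}=\frac{(n-1)\sigma^2}{n^3g^2}.$$

For large $n$, the relative standard deviation of a stock's time as the Atlas stock is therefore about $\sigma/(g\sqrt T)$. For its time as the largest stock, it is greater by the factor $\pi\sqrt{n/6}$.

EXAMPLE 2.5. Let $g_k=kg$ and $g_n=(n-k)g$ with $g>0$, all other growth rates being zero. This stacks one Atlas model on another. Part (c) of Theorem 2.3 applies, whatever the volatilities satisfying (1.5).

REMARK 2.6. Two quantities remain without a closed form. One is $V$ for nonaffine variances, where (2.1) reduces the problem to the mean gaps. The other is the law of $\tilde\theta^{\mathfrak c}$ when a cloud contains three or more clusters. The latter includes the time spent by planar Brownian motion in a wedge, a problem of the type raised in [8].

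**3. Ranked capitalization processes.** Let $R$ be a symmetric positive definite matrix with nonpositive off-diagonal entries, and let $x$ be a continuous path with $x(0)\ge0$. The *Skorokhod problem* asks for continuous $\Xi=x+RA\ge0$, where $A(0)=0$ and each $A_k$ is nondecreasing and increases only when $\Xi_k=0$. We use two known facts.

- There is a unique solution. It is nonanticipating, and $(\Xi,A)$ is Lipschitz in $x$ for the supremum norm, with a constant independent of the horizon ([12]; [10], Theorem 7.2).
- If $x-x'$ is a nonnegative constant, then $\Xi\ge\Xi'$ and $A'-A$ is nondecreasing ([18], Theorem 6).

Put $\mu_k:=g_k-g_{k+1}$ and $a_k:=\sigma_ke_k-\sigma_{k+1}e_{k+1}\in\mathbb R^n$. Unless stated otherwise, $R$ is the tridiagonal matrix with rows $(-1,2,-1)$, whose inverse is $\Gamma$. By Lévy's theorem, the processes $B_k:=\sum_i\int\mathbb 1_{\{p_t(k)=i\}}dW_i$ form a standard Brownian motion $B$.

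LEMMA 3.1. *For arbitrary parameters and any solution,*

$$(3.1)\qquad dZ_k=g_k\,dt+\sigma_k\,dB_k+dA_k-dA_{k-1},\qquad A_0=A_n=0,$$

*where $(\Xi,A)$ solves the Skorokhod problem with input*

$$(3.2)\qquad x_k(t)=\Xi_k(0)+\mu_kt+a_k\cdot B(t).$$

PROOF. For a nonnegative continuous semimartingale $X$, the measure $\mathbb 1_{\{X=0\}}dX$ is half its local time at zero, and so is nonnegative. The sum $S_k:=Z_1+\dots+Z_k$ is the maximum of the sums $Y_I:=\sum_{i\in I}Y_i$ over $|I|=k$. Hence

$$dA_k:=\sum_I\mathbb 1_{\{p_t\{1,\dots,k\}=I\}}\,d(S_k-Y_I)$$

is a nonnegative measure. It vanishes on any interval where $\Xi_k>0$, since the maximizing set is constant there. Finally, $dS_k=\sum_{j\le k}(g_j\,dt+\sigma_j\,dB_j)+dA_k$. □

Call a solution of a Skorokhod problem *regular* if its input has the form (3.2), with $a_k\neq0$ and $a_j\cdot a_k\le0$ for $j\ne k$. Any matrix $R$ of the above type is allowed here. Under (1.5) the gap process is regular. Call a time *free* if no gap vanishes at that time.

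LEMMA 3.2. *A regular process has the following properties almost surely.*

(a) *Lebesgue-almost every time is free, and so is any fixed $t>0$.*

(b) *The zero set of $\Xi_k$ is the support of $dA_k$.*

(c) *If $\Xi_j(t)=\Xi_k(t)=0$ with $j\ne k$, then $t$ is a limit from the right of zeros of $\Xi_k$.*

LEMMA 3.3. *Let $Y^N$ start at $y$ and satisfy* (1.1) *with volatilities $\sigma^N\to\sigma$, up to an additive error that tends to zero locally uniformly in probability. Suppose that the ranked versions of $Y^N$ converge in law to a process that spends zero time at ties. Then a subsequence of $Y^N$ converges in law to a solution of* (1.1). *In particular, solutions exist under* (1.5).

Both lemmas are proved in the Appendix. All our results concern every solution, so we shall not need a uniqueness theorem. *We assume* (1.5) *until the end of Section* 6. The letters $C$ and $c$ denote positive constants.

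Since $d=\mu+RG$, the pair $(dt,Gt)$ solves the Skorokhod problem with input $\mu t$. The Lipschitz property therefore gives

$$(3.3)\qquad \sup_{w\le u}\big(|\Xi(s+w)-dw|+|A(s+w)-A(s)-Gw|\big)\le C\Big(|\Xi(s)|+\sup_{w\le u}|B(s+w)-B(s)|\Big).$$

Take $s=0$ and use the law of the iterated logarithm. Almost surely,

$$(3.4)\qquad\begin{gathered}\text{escaping gaps do not vanish after some finite time, and for all large }T\\ \text{each stable gap vanishes in every subinterval of }[0,T]\text{ of length }T^{3/4}.\end{gathered}$$

For a cluster $I$, let $z$ be the vector $(Z_k)_{k\in I}$ centered at its average, and put $\varrho_I:=|z|$.

LEMMA 3.4. (a) *For all small $\lambda>0$,*
$$\mathbb Ee^{\lambda\varrho_I(t)}\le C\big(1+e^{-ct}\,\mathbb Ee^{\lambda\varrho_I(0)}\big).$$
*From a fixed initial point, $\max_{t\le T}\varrho_I(t)/\sqrt T\to0$ in probability.*

(b) *Under* (1.3), *these constants are locally uniform in $(g,\sigma)$. If two gap processes are driven by the same $B$, then a.s. $\Xi-\Xi'\to0$ and $A-A'$ converges. There is a unique invariant law $\nu$. It has an exponential moment and is weakly continuous in $(g,\sigma)$.*

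PROOF. (a) Apply Itô's rule to $|z|^2/2$. The terms $dA_k$ for gaps inside $I$ drop out. Those for the two bordering gaps are nonpositive, since they push the extreme coordinates inward. Summation by parts gives $\sum_{k\in I}z_kg_k=-\sum G_k\Xi_k\le-c|z|$, the second sum being over the gaps inside $I$. Hence $U:=(1+|z|^2)^{1/2}$ satisfies

$$dU\le U^{-1}(C-c|z|)\,dt+dN,\qquad d\langle N\rangle\le C\,dt,$$

for a martingale $N$. For small $\lambda$, the drift of $e^{\lambda U}$ is at most $C-ce^{\lambda U}$, which gives the first claim. It follows that the maxima of $U$ over unit time intervals have bounded fourth moments, which gives the second.

(b) An invariant law with an exponential moment exists by (a) and the Krylov–Bogoliubov argument. To compare two processes, it suffices to take $\Xi'(0)=0$. Then $\Xi-\Xi'=\Xi(0)-R(A'-A)\ge0$. Since $\Gamma$ has positive entries, the nondecreasing process $A'-A$ is bounded by $\Gamma\Xi(0)$, and so converges. Thus $\Xi-\Xi'$ converges. Its limit is zero, because each $\Xi_k$ has arbitrarily large zeros by (3.4). This gives uniqueness of $\nu$. Continuity follows from tightness, uniqueness and the continuity of the Skorokhod map. □

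**4. Names given ranks.** Equip the functions on $\Sigma_n$ with the inner product $\langle\cdot,\cdot\rangle$ of the uniform probability measure. Let

$$(P_Jf)(p):=|\Sigma_J|^{-1}\sum_{w\in\Sigma_J}f(pw),\qquad P:=P_{\{1,\dots,n-1\}}.$$

These are orthogonal projections. Let $J(s,t)$ be the set of gaps that vanish somewhere in $[s,t]$. If $k\notin J(s,t)$, the set of the top $k$ names is constant on $[s,t]$. Therefore

$$(4.1)\qquad p_u\in p_s\Sigma_{J(s,t)}\qquad\text{for } s\le u\le t.$$

We consider intervals whose endpoints are free, except that the left endpoint may be $0$. Call $[s,t]$ *elementary* if the gaps in $J(s,t)$ have a common zero in $[s,t]$, or if $J(s,t)$ is empty.

Every interval can be cut at finitely many free rational times into elementary pieces. Indeed, if it is not elementary, then by compactness every sufficiently short subinterval misses some gap in $J(s,t)$, and we use induction on $|J(s,t)|$. If the successive pieces have sets $J_1,\dots,J_r$, define

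$$(4.2)\qquad Q_{s,t}:=P_{J_1}P_{J_2}\cdots P_{J_r}.$$

When an elementary interval with set $J$ is subdivided, all the new sets lie in $J$ and one of them equals $J$, so their product is $P_J$. Thus (4.2) does not depend on the partition, and $Q_{s,t}=Q_{s,u}Q_{u,t}$ for free $u$.

On functions of the form $p\mapsto h_{p^{-1}(i)}$ with $h\in\mathbb R^n$, the operator $Q_{s,t}$ acts through a doubly stochastic $n\times n$ matrix that does not depend on $i$. We denote this matrix by $Q_{s,t}$ too. Such products also describe the derivative of a reflected flow; see [1], and [2] for the Atlas model.

LEMMA 4.1. *There is $\alpha=\alpha(n)<1$ with the following property. If $J(s,t)=J$, and $[s,t]$ contains $N$ disjoint closed intervals in each of which every gap of $J$ vanishes, then $\|Q_{s,t}-P_J\|\le\alpha^N$.*

This is a familiar kind of estimate for products of projections (compare [7]); a proof is in the Appendix. The next result extends the familiar construction of names by coin tossing at collisions; compare [11, 13].

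PROPOSITION 4.2. *Let $\mathcal G_s:=\mathcal F_s\vee\sigma(B(u),u\ge0)$. For every solution and all $0\le s<t$,*

$$(4.3)\qquad \mathbb E[f(p_t)\mid\mathcal G_s]=(Q_{s,t}f)(p_s)\qquad\text{a.s.}$$

PROOF. The ranked process is $\mathcal G_0$-measurable. We prove (4.3) on the event $\{|J(s,t)|\le j\}$, for all $s<t$, by induction on $j$. The case $j=0$ follows from (4.1). By the tower property and the countability of rational partitions, the inductive step need only treat an elementary interval whose set $J$ has $j$ elements. For $j=1$ we show in the Appendix that

$$(4.4)\qquad \mathbb E[f(p_t)\mid\mathcal G_s]=(P_{\{k\}}f)(p_s)\qquad\text{on }\{J(s,t)=\{k\}\}.$$

Let $j\ge2$, and let $\ell<t$ be the last common zero in $[s,t]$ of the gaps in $J$. For rational $u\in(\ell,t)$, each elementary piece of $[u,t]$ involves fewer than $j$ gaps, so (4.3) holds for $[u,t]$. By (4.1), $(P_Jf)(p_u)=(P_Jf)(p_s)$. Consequently

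$$\big|\mathbb E[f(p_t)\mid\mathcal G_s]-(P_Jf)(p_s)\big|\le C\|Q_{u,t}-P_J\|.$$

By Lemma 3.2(c), each gap in $J$ has zeros that decrease to $\ell$. Lemma 4.1 shows that the right-hand side tends to zero as $u\downarrow\ell$. □

We also need to know that $Q$ is stable under perturbations of the path. Let $\mathcal S'$ and $\mathcal C'$ be disjoint sets of gaps. Let $(\eta,\tilde A)$ be a path of a regular process indexed by $\mathcal C'$, with the properties in Lemma 3.2. Define $\tilde Q_{s,t}$ from the zeros of $\eta$ as in (4.2), with each $P_J$ replaced by $P_{\mathcal S'\cup J}$.

LEMMA 4.3. *Let $s<t$ be free for $\eta$, and let $\varepsilon>0$. There is $\delta>0$ such that $\|Q_{s,t}-\tilde Q_{s,t}\|\le\varepsilon$ for every gap path $(\Xi,A)$ whose free times are dense and include $s$ and $t$, and which satisfies the following on $[s,t]$:*

(i) *for $k\in\mathcal C'$, $\Xi_k$ is within $\delta$ of $\eta_k$, and the increments of $A_k$ are within $\delta$ of those of $\tilde A_k$;*

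(ii) *each gap in $\mathcal S'$ vanishes in every subinterval of length $\delta$;*

(iii) *no gap outside $\mathcal S'\cup\mathcal C'$ vanishes.*

PROOF. All the operators are contractions, so it suffices to treat one elementary piece for $\eta$, with set $J$. Its endpoints can be moved slightly so as to be free for $\Xi$ as well.

For any $N$, the interior of the piece contains $N$ disjoint closed intervals of positive length on each of which every $\tilde A_k$, $k\in J$, increases. For $|J|\le1$ this follows from Lemma 3.2(b) and the continuity of $\tilde A$. For $|J|\ge2$, use Lemma 3.2(b), (c) to the right of a common zero.

If $\delta$ is small, every gap of $\Xi$ in $\mathcal S'\cup J$ vanishes in each of these intervals, and no other gap vanishes in the piece. Now apply Lemma 4.1. □

The number $\delta$ in this proof can be chosen measurably. Hence, if $(\eta,\tilde A)$ has a fixed law and (i)–(iii) hold with probability tending to one for each fixed $\delta$, then $Q_{s,t}-\tilde Q_{s,t}\to0$ in probability.

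**5. Stable markets.** We assume (1.3) and prove Theorem 2.2.

5.1. *Mixing.* By (3.3), every $A_k$ increases on every subinterval of $[s,s+u]$ of length $u^{3/4}$, unless

$$|\Xi(s)|+\sup_{w\le u}|B(s+w)-B(s)|\ge cu^{3/4}.$$

By Lemma 3.4, this exceptional event has probability $O(u^{-q})$ for every $q$. Lemma 4.1 then gives

$$(5.1)\qquad \sup_{s\ge0}\mathbb E\|Q_{s,s+u}-P\|\le C_q(1+u)^{-q}.$$

This holds from any fixed initial point and also from $\nu$, locally uniformly in $g$. We may therefore define

$$(5.2)\qquad M:=\int_0^\infty\mathbb E_\nu[Q_{0,u}-P]\,du.$$

We shall use Lemma 4.3 twice, with $\mathcal S'=\varnothing$ and $\mathcal C'$ the set of all gaps.

First, if $g'\to g$, couple the stationary initial values so that they converge a.s., and use the same $B$. Lemma 4.3 and (5.1) show that *$M$ is continuous in $g$*.

Second, let $Q^*$ belong to a stationary gap process driven by the same $B$ as $\Xi$. Lemmas 3.4(b) and 4.3 give $\mathbb E\|Q_{s,s+u}-Q^*_{s,s+u}\|\to0$ as $s\to\infty$. The stationary process is ergodic because $\nu$ is unique. Hence

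$$(5.3)\qquad \frac1T\int_0^TQ_{s,s+u}\,ds\longrightarrow\mathbb E_\nu Q_{0,u}\qquad\text{in }L^1 .$$

5.2. *Asymptotic normality.* Let $Pf=0$ and $X_T:=T^{-1/2}\int_0^Tf(p_t)\,dt$. Given $\mathcal G_0$, the process $p_t$ is a Markov chain with transitions $Q_{s,t}$.

For $t_1<\dots<t_r$ and $r\ge2$, let $\kappa(t_1,\dots,t_r)$ be the conditional joint cumulant of the variables $f(p_{t_i})$. Replacing one transition $Q_{t_i,t_{i+1}}$ by $P$ splits the variables into two independent groups, and so annuls the cumulant. It changes their joint law by at most $C\|Q_{t_i,t_{i+1}}-P\|$. Thus (5.1) gives

$$\mathbb E|\kappa(t_1,\dots,t_r)|\le C_{r,q}\Big(1+\max_i(t_{i+1}-t_i)\Big)^{-q}.$$

The $r$th conditional cumulant of $X_T$ is therefore $O(T^{1-r/2})$ in $L^1$. Its conditional mean is $O(T^{-1/2})$ in $L^1$, again by (5.1). For $r=2$, the Markov property gives

$$|\kappa(s,t)-\langle f,Q_{s,t}f\rangle|\le C\,\|Q_{0,s}-P\|\,\|Q_{s,t}-P\|.$$

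The right-hand side has finite expected integral over $0<s<t<\infty$. By (5.1) and (5.3), the conditional variance of $X_T$ converges in $L^1$ to $2\langle f,Mf\rangle$.

The method of moments, applied along a.s. convergent subsequences, shows that $X_T$ is asymptotically normal with this variance. By the Cramér–Wold device the convergence is joint in $f$, with covariance

$$(5.4)\qquad \langle f,Mf'\rangle+\langle f',Mf\rangle .$$

5.3. *Response to a change in the growth rates.* Let $\mathbf 1_k:=e_1+\dots+e_k$. For $h\in\mathbb R^n$, let $Z^h$ be the ranked process with growth rates $g+h$, with the same initial value and the same $B$ as $Z$. Let $S_k^h$ and $S_k$ be the sums of the top $k$ coordinates. The following inequality reflects the convexity of the Skorokhod regulator (compare [18]).

LEMMA 5.1. *Almost surely, at every free time $t$,*

$$(5.5)\qquad S_k^h(t)-S_k(t)\ge\Delta_k(t):=\int_0^th\cdot Q_{u,t}\mathbf 1_k\,du,$$

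*with equality for $k=0$ and $k=n$.*

PROOF. Put $F_k:=S_k^h-S_k-\Delta_k$, considered at free times up to a fixed horizon. These functions are bounded, and $F_0=F_n=0$. Let $F_k^*:=\min(0,\inf F_k)$.

Consider a maximal interval on which $\Xi_k>0$. For free $s<t$ in it we have $Q_{s,t}\mathbf 1_k=\mathbf 1_k$. So $\Delta_k$ grows at rate $h\cdot\mathbf 1_k$ there, and $A_k$ is constant. Since

$$S_k^h(t)-S_k(t)=(h\cdot\mathbf 1_k)\,t+A^h_k(t)-A_k(t),$$

the function $F_k$ is nondecreasing on the interval.

If the interval starts at time $0$, then $F_k\ge0$ on it. Otherwise it starts at a time $\ell>0$ at which, by Lemma 3.2(c), only the gap $k$ vanishes. For free $s<\ell<t$ close to $\ell$ we have $Q_{s,t}=P_{\{k\}}$, which annihilates $2\mathbf 1_k-\mathbf 1_{k-1}-\mathbf 1_{k+1}=e_k-e_{k+1}$. Therefore

$$(2F_k-F_{k-1}-F_{k+1})(t)=\Xi_k^h(t)-\Xi_k(t)+O(t-s).$$

As $t\downarrow\ell$ and $s\uparrow\ell$, the right-hand side tends to $\Xi_k^h(\ell)\ge0$.

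In both cases $F_k\ge\frac12(F^*_{k-1}+F^*_{k+1})$ on the interval. Hence the sequence $F_k^*$ is concave. It vanishes at $k=0$ and $k=n$, so it is nonnegative. □

Put $\varphi_k:=\mathbf 1_k-(k/n)\mathbf 1_n$. Subtracting from (5.5) the fraction $k/n$ of the equality for $k=n$, we get

$$\sum_j\Gamma_{kj}\big(\Xi_j^h(t)-\Xi_j(t)\big)\ge\int_0^th\cdot Q_{u,t}\varphi_k\,du .$$

Suppose that $g+h$ satisfies (1.3). Start $\Xi$ from $\nu$, take expectations and let $t\to\infty$. Lemma 3.4 gives $m_k(g+h)-m_k(g)\ge h\cdot M_g\varphi_k$. Interchanging $g$ and $g+h$, we obtain

$$h\cdot M_g\varphi_k\le m_k(g+h)-m_k(g)\le h\cdot M_{g+h}\varphi_k .$$

Since $M$ is continuous in $g$, this proves part (a), with

$$(5.6)\qquad \nabla m_k=M\varphi_k .$$

If $h$ and $h'$ have zero sum, the inner product of the functions $h_{p^{-1}(i)}$ and $h'_{p^{-1}(j)}$ is

$$\frac{n\delta_{ij}-1}{n-1}\cdot\frac{h\cdot h'}{n}.$$

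The vector $M\varphi_k$ has zero sum, so $\varphi_l\cdot M\varphi_k=\mathbf 1_l\cdot\nabla m_k$. Thus (5.4) and (5.6) give (2.1).

5.4. *Affine variances.* If the $\sigma_k^2$ are positive and affine in $k$, then $\nu$ is a product of exponential laws with means $(\sigma_j^2+\sigma_{j+1}^2)/(4G_j)$. See [15], Section 5, and [19] for equal variances. By continuity of $\nu$, this remains true if $\sigma_1$ or $\sigma_n$ vanishes.

Replacing $g$ by $g+\varepsilon\mathbf 1_l$ changes $G_j$ into $G_j-\varepsilon\Gamma_{lj}$. Hence

$$\mathbf 1_l\cdot\nabla m_k=\sum_j\Gamma_{kj}\Gamma_{lj}\frac{\sigma_j^2+\sigma_{j+1}^2}{4G_j^2},$$

and (2.2) follows. This completes the proof of Theorem 2.2. □

**6. Unstable markets.** We now prove Theorem 2.3. The existence of $\Pi$ follows from (3.4) and (4.1).

6.1. *No critical gap.* Let $\mathcal C=\varnothing$ and $P_{\mathcal S}f=0$. By (3.4) and Lemma 4.1 there is a finite $\mathcal G_0$-measurable time $t_0$ such that, for large $T$ and free $t_0<s<t\le T$,

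$$\|Q_{s,t}f\|\le C\alpha^{\lfloor(t-s)/(2T^{3/4})\rfloor}.$$

By Proposition 4.2, the conditional second moment of $T^{-1}\int_0^Tf(p_t)\,dt$ is a.s. $O(T^{-1/4})$. This is summable along $T=N^8$. So the average tends to zero a.s. along that sequence, and then along all $T$ because $f$ is bounded. Taking $f=\mathbb 1_{\{p\}}-P_{\mathcal S}\mathbb 1_{\{p\}}$ proves (a).

6.2. *The limiting process.* List the clusters from the top as $I_1,I_2,\dots$. Let $n_a$ be the size of $I_a$ and $k_a$ its last rank, with $k_0=0$. Put $\bar B_a:=n_a^{-1}\sum_{k\in I_a}\sigma_kB_k$. Let $(\eta,\tilde A)$, indexed by $\mathcal C$, solve the Skorokhod problem

$$(6.1)\qquad \eta_{k_a}=\bar B_a-\bar B_{a+1}+\frac{\tilde A_{k_a}-\tilde A_{k_{a-1}}}{n_a}-\frac{\tilde A_{k_{a+1}}-\tilde A_{k_a}}{n_{a+1}},\qquad k_a\in\mathcal C,$$

where $\tilde A_k\equiv0$ for $k\notin\mathcal C$. Its matrix is symmetric and positive definite, with nonpositive off-diagonal entries. By (1.5), two neighboring clusters cannot both have zero variance, so the process is regular. Define $\tilde Q$ as before Lemma 4.3, with $\mathcal S'=\mathcal S$ and $\mathcal C'=\mathcal C$.

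Given $\eta$, let $\tilde p_t$, for rational $t>0$, be the Markov chain with transitions $\tilde Q$ and with uniform marginals on $\mathfrak c$. The coset $\tilde p_t\Sigma_{\mathcal S}$ is constant on each interval of free times, so it extends to all free times. Set

$$\tilde\theta^{\mathfrak c}_p:=|\Sigma_{\mathcal S}|^{-1}\int_0^1\mathbb 1_{\{p\in\tilde p_t\Sigma_{\mathcal S}\}}\,dt .$$

In words, the clusters move as driftless Brownian particles, and colliding clusters reshuffle their names uniformly.

6.3. *Convergence.* The first step is of the same kind as the bottleneck limits in [9]. Average (3.1) over a cluster. The mean of the $g_k$ over the cluster is the common value of $v_k$ on it, and this value does not change across a critical gap. Hence $(\Xi_k,A_k)_{k\in\mathcal C}$ satisfies (6.1) with an additional continuous term in the input. That term is bounded by a multiple of the initial values, the widths $\varrho_I$, and the a.s. bounded processes $A_k$, $k\in\mathcal E$.

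Let $(\eta^T,\tilde A^T,\tilde Q^T)$ be constructed from $B^T:=T^{-1/2}B(T\,\cdot)$. By Lemma 3.4(a) and the Lipschitz property,

$$\sup_{t\le1}\Big(|T^{-1/2}\Xi_k(Tt)-\eta_k^T(t)|+|T^{-1/2}A_k(Tt)-\tilde A^T_k(t)|\Big)\to0$$

in probability for $k\in\mathcal C$. Together with (3.4) and Lemma 4.3, this gives for $0<s<t\le1$

$$(6.2)\qquad Q_{Ts,Tt}-\tilde Q^T_{s,t}\to0,\qquad Q_{\sqrt T,\,Ts}\to P_{\mathcal S\cup\mathcal C}\qquad\text{in probability.}$$

For the second assertion, note that $0$ lies in the support of every $d\tilde A_k$, by Lemma 3.2(b). So $(0,s)$ contains arbitrarily many disjoint closed intervals on which all the $\tilde A_k$ increase, and Lemma 4.1 applies.

Fix $0<t_1<\dots<t_r\le1$ and functions $f_1,\dots,f_r$ on $\Sigma_n$. Choose events $H_T\in\mathcal F_{\sqrt T}$ with $H_T\subset\{p_{\sqrt T}\in\mathfrak c\}$ and $\mathbb P(H_T\triangle H)\to0$. Proposition 4.2 and (6.2) yield

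$$\mathbb E\Big[\mathbb 1_H\prod_if_i(p_{Tt_i})\Big]=\mathbb E[\mathbb 1_H\Phi(B^T)]+o(1).$$

Here $\Phi(B)$ is the average over $\mathfrak c$ of the function $f_1\tilde Q_{t_1,t_2}(f_2\cdots\tilde Q_{t_{r-1},t_r}f_r)$.

The right-hand side tends to $\mathbb P(H)\,\mathbb E\Phi(B)$. Indeed, for a bounded continuous functional in place of $\Phi$, this follows from the independence of $\mathcal F_{\sqrt T}$ and the later increments of $B$. It extends to bounded measurable functionals because the law of $B^T$ is fixed.

Since $\tilde Q=P_{\mathcal S}\tilde QP_{\mathcal S}$, replacing each $f_i$ by $P_{\mathcal S}f_i$ leaves $\Phi$ unchanged. Integration over $t_1,\dots,t_r$ therefore gives (2.3) for monomials $\psi$, and hence for all continuous $\psi$.

6.4. *Oscillation.* Let $k=k_a\in\mathcal C$ and $0<\varepsilon<1$. If cluster $a$ has positive variance, drive (6.1) by the path for which $\bar B_a(t)=t$ and all other cluster noises vanish. Cluster $a$ then carries along the clusters above it in its cloud, and $\eta_k(t)=ct$. If cluster $a$ has zero variance, use $\bar B_{a+1}(t)=-t$ instead. By continuity of the Skorokhod map and the full support of Wiener measure, $\eta_k>0$ on $[\varepsilon,1]$ with positive probability.

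On that event the set of the top $k$ names is constant on $[\varepsilon,1]$. Given $\eta$, it contains a specified name $i$ from the cloud with probability strictly between $0$ and $1$. So the limit law of $\Theta_{ik}$ charges both $[0,\varepsilon]$ and $[1-\varepsilon,1]$.

Now apply (2.3) to

$$H=\{\Pi=\mathfrak c\}\cap\{\Theta_{ik}(T)\le1-2\varepsilon\text{ for all }T\ge T_0\}.$$

Take $\psi\ge0$ to vanish where $\Theta_{ik}\le1-2\varepsilon$ and to be positive elsewhere. We get $\mathbb P(H)=0$. The lower limit is treated in the same way, and (2.4) follows.

6.5. *One critical gap.* In case (c), $\eta$ is a reflected Brownian motion. We have $\tilde Q_{s,t}=P$ if $\eta$ vanishes in $[s,t]$, and $\tilde Q_{s,t}=P_{\mathcal S}$ otherwise. The excursions of $\eta$ thus carry independent, uniformly chosen sets of top $k$ names. This is Walsh's Brownian motion with $\binom nk$ equally likely rays.

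By the theorem of Barlow, Pitman and Yor [5], its occupation times of the rays up to time $1$ have the joint law of the ratios $\tau_I/\sum_{I'}\tau_{I'}$. A fraction $q$ of the sets $I$ contain $i$. By stability, the limit of $\Theta_{ik}(T)$ has the law of $q^2\tau/(q^2\tau+(1-q)^2\tau')$, with $\tau,\tau'$ independent copies of $\tau_I$. This is Lamperti's law (2.5). □

**7. Neighboring ranks without volatility.** We now prove Theorem 2.1. Lemma 3.3 and Theorem 2.3(a) show that (ii) implies (i).

Conversely, suppose that (i) and (1.5) hold. An escaping gap $k$ would force $\Theta_{ik}(T)$ to tend to $0$ or $1$, and a critical gap would give (2.4). So (1.3) holds.

It remains to show that (i) fails when the set $\mathcal D:=\{k:\sigma_k=\sigma_{k+1}=0\}$ is nonempty. There are three cases.

*Case* I. Suppose that $\mu_k<0$ for some $k\in\mathcal D$. Start from $y_1>\dots>y_k=y_{k+1}>\dots>y_n$. For a short time, $D:=Y_k-Y_{k+1}$ must satisfy $D'=\mu_k\operatorname{sgn}D$, with $\operatorname{sgn}0=1$. Then $(D^2)'\le0$, so $D\equiv0$, which contradicts the equation. No solution exists.

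*Case* II. Suppose that $\mu_k=0$ for some $k\in\mathcal D$, and start from the origin. By Lemma 3.1, $\Xi_k$ is nonincreasing wherever it is positive, so $\Xi_k\equiv0$. The rule for ties gives $p_t(k)<p_t(k+1)$ at all times. Stock $n$ never has rank $k$, and (1.4) fails.

*Case* III. Suppose that $\mu_k>0$ for all $k\in\mathcal D$. Assuming that a solution from the origin exists, we construct one that violates (1.4).

First, ties occupy zero time. For gaps outside $\mathcal D$ this follows from the occupation formula, and the gaps in $\mathcal D$ have finite variation. So at almost every $t$, the set $J$ of vanishing gaps lies in $\mathcal D$, and the derivatives satisfy

$$A_l'=0\quad(l\notin J),\qquad 0=\Xi_l'=\mu_l+(RA')_l\quad(l\in J).$$

Multiplying by $A'_l\ge0$ and summing gives $A'\cdot RA'\le0$. Hence $A'=0$, and then $J$ is empty.

We may therefore relabel a solution from the origin by an independent uniform permutation. This gives a solution $Y$ whose coordinates are exchangeable given $Z$.

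Fix $k\in\mathcal D$ and $\varepsilon>0$. Let $\tau_1<\tau_1'<\tau_2<\cdots$ be the successive times at which $\Xi_k$ hits $\varepsilon$ and $0$ in turn. Construct $Y^\varepsilon$ from $Y$ by letting pairs of stocks exchange their future paths, according to two rules.

- At time $\tau_m$, if stock 1 is at $Z_{k+1}$, exchange it with the stock of rank $k$.
- If stock 1 is not following the path $Y_1$ but meets it, exchange it with the stock that is following $Y_1$.

The second rule creates no jump, and acts at most once in each interval $[\tau_m,\tau_{m+1})$. Together the rules ensure that $Y_1^\varepsilon\ge Y_1$.

Consequently, if $Y_1(\tau_m)\ge Z_{k+1}(\tau_m)$, then $Y_1^\varepsilon\ge Z_k$ throughout $[\tau_m,\tau_m')$. By exchangeability,

$$(7.1)\qquad \mathbb P\big(Y_1^\varepsilon(t)\ge Z_k(t)\big)\ge\frac{k+1}{n}\,\mathbb P(\Xi_k(t)>\varepsilon).$$

The process $Y^\varepsilon$ has ranked version $Z$. Apart from its jumps, it satisfies (1.1) with the correspondingly permuted Brownian motions.

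Since $d\Xi_k\le\mu_k\,dt$ on $\{\Xi_k>0\}$, each passage from $0$ to $\varepsilon$ takes time at least $\varepsilon/\mu_k$. The jumps of any coordinate up to time $t$ therefore have total size at most

$$\varepsilon\,\#\{m:\tau_m\le t\}\le\mu_k\operatorname{Leb}\{u\le t:\Xi_k(u)\le\varepsilon\},$$

which tends to zero with $\varepsilon$.

By Lemma 3.3, a subsequence of $Y^\varepsilon$ converges in law to a solution from the origin. The event in (7.1) is closed, and ties occupy zero time. So the limiting solution has $\mathbb E\,\Theta_{1k}(T)\ge(k+1)/n$ for every $T$, and it violates (1.4). □

## APPENDIX

PROOF OF LEMMA 3.2. (a) The first claim is the occupation formula, since $d\langle\Xi_k\rangle=|a_k|^2dt$. For the second, $\Xi(t)$ dominates the process restarted from the origin at time $t-u$. By the first claim, $u\in(0,t)$ can be chosen so that this restarted process is a.s. positive at time $t$.

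(b) Let $\tau$ be the first zero of $\Xi_k$ after a given rational time. If $A_k$ were constant on $[\tau,\tau+\delta]$, then

$$0\le\Xi_k(\tau+u)\le\mu_ku+a_k\cdot(B(\tau+u)-B(\tau)),\qquad u\le\delta.$$

This contradicts the law of the iterated logarithm. Such times $\tau$ are dense in the zero set, and (b) follows.

(c) Put $K:=\mathbb 1_{\{\Xi_j=\Xi_k=0\}}$. We first show that $K\,d\Xi_k=0$, a version of the boundary property of Reiman and Williams [20] that allows a singular covariance.

Apply Itô's rule to $(\Xi_j^2+\Xi_k^2+\varepsilon^2)^{1/2}$. The gradient is bounded, so the nonnegative second-order term is bounded in probability as $\varepsilon\downarrow0$. By Fatou's lemma,

$$\int_0^T\frac{|\Xi_ka_j-\Xi_ja_k|^2}{(\Xi_j^2+\Xi_k^2)^{3/2}}\,dt<\infty\qquad\text{a.s.}$$

Since $a_j\cdot a_k\le0$ and neither vector vanishes, the integrand is at least $c/X$, where $X:=\Xi_j+\Xi_k$. The local time of $X$ at zero is thus at most

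$$C\lim_{\varepsilon\downarrow0}\int_0^T\mathbb 1_{\{X<\varepsilon\}}X^{-1}dt=0.$$

So $K\,d\Xi_j+K\,d\Xi_k=0$. Both terms are nonnegative measures, and hence both vanish.

Now let $\ell(t)$ be the last zero of $\Xi_k$ before $t$, or $0$ if there is none. Put $U(t):=K(\ell(t))\,\Xi_k(t)$. The balayage formula ([21], Theorem VI.4.2) states that $U$ is continuous with $dU=K(\ell(t))\,d\Xi_k$.

On the zero set of $\Xi_k$ we have $\ell(t)=t$ outside a countable set, so the zero set contributes $K\,d\Xi_k=0$. Therefore

$$dU\le\mathbb 1_{\{U>0\}}(\mu_k\,dt+a_k\cdot dB),\qquad U(0)=0,$$

the difference between the two sides being of finite variation. For large $\lambda$, the process $1-e^{-\lambda U}$ is a nonnegative supermartingale started at zero. Hence $U\equiv0$. No excursion of $\Xi_k$ starts at a zero of $\Xi_j$, and this is (c). □

PROOF OF LEMMA 3.3. After the errors are removed, the processes have bounded drift and diffusion coefficients, so they are tight. Any limit point spends zero time at ties. The coefficients of (1.1) are continuous away from ties, so the martingale problem passes to the limit. The limit is thus a weak solution on an extension of the probability space.

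Under (1.5), take $\sigma_k^N=\sigma_k+1/N$, for which solutions exist by [6]. Their ranked versions converge by Lemma 3.1 and the continuity of the Skorokhod map. The limit spends zero time at ties by Lemma 3.2(a). □

PROOF OF LEMMA 4.1. Separate the $N$ intervals by free times. Since $P_J$ absorbs every factor of (4.2), it suffices to find $\alpha<1$ such that $\|P_{J_1}\cdots P_{J_r}-P_J\|\le\alpha$ whenever $\bigcup J_i=J$.

We use induction on $|J|$, the empty set being trivial. Let $\alpha'<1$ serve for all smaller sets. Take the largest $i$ with $J_i\cup\dots\cup J_r=J$, and put

$$J':=J_{i+1}\cup\dots\cup J_r,\qquad Q':=P_{J_{i+1}}\cdots P_{J_r}.$$

A function invariant under both $\Sigma_{J_i}$ and $\Sigma_{J'}$ is invariant under $\Sigma_J$. So $\kappa:=\|P_{J_i}P_{J'}-P_J\|<1$.

Let $\|f\|=1$ and $P_Jf=0$, and put $x:=\|f-P_{J'}f\|$. Then

$$\|Q'f\|^2\le1-(1-\alpha'^2)x^2,\qquad\|P_{J_i}Q'f\|\le\kappa+x.$$

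Use the first bound if $x\ge(1-\kappa)/2$, and the second otherwise. There are only finitely many pairs $(J_i,J')$, so we obtain a uniform $\alpha<1$. □

PROOF OF (4.4). Let $E:=\{J(s,t)=\{k\}\}$, and let $\zeta\ge s$ be the first time at which a gap other than $k$ vanishes. Put $D:=Y_{p_s(k)}-Y_{p_s(k+1)}$. On $E$, the permutation $p_t$ equals $p_s$ or $p_s\circ(k,k+1)$ according to the sign of $D(t)$. We must therefore show that $\mathbb E[\operatorname{sgn}D(t)\mid\mathcal G_s]=0$ on $E$.

After a rotation, write the increments of $B$ after time $s$ as $(\beta,B^\perp)$, where $d\beta=a_k\cdot dB/|a_k|$. Put $dw:=\operatorname{sgn}(D)\,d\beta$ before $\zeta$, and $dw:=d\beta$ afterwards. By Lévy's theorem, $(w,B^\perp)$ is a Brownian motion. Up to time $\zeta$, the process $D$ solves

$$d\hat D=\mu_k\operatorname{sgn}(\hat D)\,du+|a_k|\,dw .$$

This equation has a pathwise unique strong solution ([17], Proposition 5.5.17). Let $\hat D$ be the solution that continues $D$ beyond $\zeta$.

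Given $\mathcal F_s$, the diffusion $\hat D$ is independent of $B^\perp$, and its law is invariant under a change of sign after its first zero $\tau$. By Tanaka's formula, $\hat\beta:=\int_s^{\cdot}\operatorname{sgn}(\hat D)\,dw$ is a functional of $|\hat D|$. Hence

$$\mathbb E\big[\operatorname{sgn}\hat D(t)\,\mathbb 1_{\{\tau\le t\}}\,\Psi(\hat\beta,B^\perp)\bigm|\mathcal F_s\big]=0$$

for every bounded functional $\Psi$, which may also depend on $\mathcal F_s$.

Now $\hat\beta=\beta$ up to $\zeta$, and the Skorokhod map is nonanticipating. So $E$ is the same event whether it is computed from $(\beta,B^\perp)$ or from $(\hat\beta,B^\perp)$. On $E$ we have $\tau\le t<\zeta$. It follows that $\mathbb 1_E\operatorname{sgn}D(t)$ has conditional mean zero given $\mathcal F_s$ and the path of $B$ up to time $t$. The later increments of $B$ are independent of $\mathcal F_t$, so they may be added to the conditioning. □
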